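\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Hur}{\mathsf{H}}

\begin{document}
\baselineskip=16pt

\title[Hurwitz classes on compact type]{Hurwitz classes and strata of differentials on the moduli of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All linear relations among the push-forwards of double ramification cycles to $M_{g,n}^c$ are determined, for every $g$ and $n$. The same is done in codimension at least 3 for the twisted cycles attached to strata of differentials. The only relations are those forced by polynomiality. In particular, the twisted classes span a subspace of $A^d(M_g^c)$ whose dimension, for $3\leq d\leq g$, is the number of partitions of $2d$ into at most $g-d$ parts. The results follow from a basis theorem on the universal Jacobian.
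\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Curves of compact type}
Let $M_{g,n}^c\subset\overline{M}_{g,n}$ be the moduli space of complex stable curves whose dual graph is a tree. Chow groups are taken with $\Q$ coefficients. Since $\lambda_g$ vanishes on the complement of $M_{g,n}^c$, there is an evaluation
$$\phi:A^*(M_{g,n}^c)\to\Q,\qquad \phi(\gamma)=\int_{\overline{M}_{g,n}}\overline{\gamma}\,\lambda_g\ ,$$
supported in degree $2g-3+n$. We call classes in $A^*(M_{g,n}^c)$ {\em numerically independent} if they define linearly independent functionals on the tautological ring $R^*(M_{g,n}^c)$ via $\phi$.

Few parts of $R^*(M_{g,n}^c)$ are known in all genera. The pairing defined by $\phi$ is degenerate when $g\geq2$ and $2g+n\geq12$ \cite{CLS}, so intersection numbers alone do not decide whether a class vanishes. Pandharipande \cite{kap1,kap2} found a basis of the subring generated by the $\kappa$ classes for $n>0$. The case $n=0$ was left open, and is tied to the tautological ring of $M_g$ \cite{JP}.

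We treat here a second basic family, the classes of loci of curves carrying a function or a differential with prescribed zeros and poles. For these, the answer includes $n=0$.

\subsection{Hurwitz classes}
Let $g\geq1$ and $2g-2+n>0$. Line bundles of multidegree 0 form a principally polarized abelian scheme
$$\rho:J_{g,n}\to M_{g,n}^c\ .$$
A line bundle of total degree 0 on the universal curve can be twisted by boundary components to multidegree 0, and so defines a section of $\rho$.

Let $\mathbf{v}=(c,b_1,\ldots,b_n,a_1,\ldots,a_m)$ be a vector of integers satisfying
\begin{equation}\label{deg0}
(2g-2)c+\sum_{i=1}^n b_i+\sum_{j=1}^m a_j=0\ .
\end{equation}
The line bundle $\omega^{c}\left(\sum b_ix_i+\sum a_jx_{n+j}\right)$ defines a section $s_{\mathbf v}$ of $J_{g,n+m}$. The {\em double ramification cycle} is the pull-back $s_{\mathbf v}^*[0]$ of the zero section. Pushing forward along the map $\epsilon$ which forgets the last $m$ markings, we obtain the {\em Hurwitz class}
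$$\Hur(\mathbf v)=\epsilon_*s_{\mathbf v}^*[0]\ \in A^{g-m}(M_{g,n}^c)\ .$$

We call $\Hur(\mathbf v)$ {\em untwisted} if $c=0$. It is then the virtual class of covers of $\mathbb{P}^1$ with given ramification over $0$ and $\infty$ \cite{MW}. If $c=-1$ and some other entry is negative, $s_{\mathbf v}^*[0]$ is the weighted class of the compactified stratum of meromorphic differentials of \cite{FaP}, by \cite{BHPSS,HS}. Loci of covers are the main tool in the bounds on the tautological rings of nonsingular curves proven in \cite{BSZ,Ion,Loo}.

\subsection{Relations}
A polynomial $f(\mathbf v)$ is {\em admissible} if $f$ is homogeneous of degree $2g$, symmetric in $a_1,\ldots,a_m$, and divisible by $a_1^2\cdots a_m^2$.

\begin{Theorem}\label{rel}
Let $0\leq d\leq g$ and $m=g-d$. Let $\mathbf v_1,\ldots,\mathbf v_N$ satisfy \eqref{deg0}, and let $\alpha_1,\ldots,\alpha_N\in\Q$. Assume either that all the $\mathbf v_\nu$ are untwisted or that $d\geq3$. Then
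$$\sum_\nu\alpha_\nu\,\Hur(\mathbf v_\nu)=0\ \in A^d(M_{g,n}^c)$$
if and only if $\sum_\nu\alpha_\nu f(\mathbf v_\nu)=0$ for every admissible polynomial $f$.
\end{Theorem}

The existence of these relations is essentially known: polynomiality is due to Hain \cite{Hain}, and divisibility by $a_j^2$ appears for $c=0$ in \cite{BDGR}. The new assertion is that there are no others.

\subsection{Betti numbers}
Let $\Hur_0^d\subset\Hur^d\subset A^d(M_{g,n}^c)$ be the spans of the untwisted Hurwitz classes and of all Hurwitz classes.

\begin{Theorem}\label{betti}
For $0\leq d\leq g$,
$$\dim_\Q\Hur^d_0=\operatorname{Coeff}_{t^{2d}}\ (1-t)^{1-n}\prod_{j=1}^{g-d}\frac{1}{1-t^j}\ .$$
For $3\leq d\leq g$,
$$\dim_\Q\Hur^d=\operatorname{Coeff}_{t^{2d}}\ (1-t)^{-n}\prod_{j=1}^{g-d}\frac{1}{1-t^j}\ .$$
\end{Theorem}

Let $P(d,k)$ denote the set of partitions of $d$ with at most $k$ parts. On $M_g^c$, the second dimension is $|P(2d,g-d)|$. For comparison, the degree $d$ part of the $\kappa$ ring has dimension $|P(d,2g-2+n-d)|$ when $n>0$ \cite{kap1}.

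\subsection{The universal Jacobian}
Let $n\geq1$. Let $\ell$ be the first Chern class of the Poincar\'e bundle on the fiber square of $J_{g,n}$, trivialized along the zero sections. Each section $s$ of $\rho$ gives a divisor class $\ell(s,\cdot)$ on $J_{g,n}$. Let
$$\xi_i,\ q\ \in A^1(J_{g,n})$$
be the classes given by $\oh(x_i-x_1)$ and $\omega(-(2g-2)x_1)$. In analogy with the $\kappa$ classes, define
$$p_k=\frac{1}{k!}\,\epsilon_*(\xi_{n+1}^k)\ \in A^{k-1}(J_{g,n}),\qquad\epsilon:J_{g,n+1}\to J_{g,n}\ .$$
We have $\xi_1=p_0=p_1=0$. A {\em monomial} is an expression
$$\mu=q^j\,\xi_2^{l_2}\cdots\xi_n^{l_n}\,p_{k_1}\cdots p_{k_m},\qquad k_1,\ldots,k_m\geq2\ .$$
Its {\em weight} is $w=j+\sum l_i+\sum k_i$ and its {\em length} is $m$. Its codimension is $w-m$.

\begin{Theorem}\label{ring}
Let $g,n\geq1$.
\begin{enumerate}
\item[(i)] Every monomial of weight greater than $2g$ vanishes.
\item[(ii)] The monomials of weight at most $2g$ not involving $q$ form a basis of the subring of $A^*(J_{g,n})$ generated by the $\xi_i$ and $p_k$.
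\item[(iii)] The monomials of weight at most $2g$ and length at most $g-3$ are linearly independent.
\end{enumerate}
\end{Theorem}

Part (i) is immediate from the work of Deninger and Murre \cite{DM}. By parts (i) and (ii), the subring generated by the $\xi_i$ and $p_k$ is a truncated polynomial ring which depends on $g$ only through the truncation.

The $p_k$ are the Fourier transforms of the Beauville components of the curve \cite{Bea}. Polishchuk \cite{Pol} found many relations among them on a single Jacobian, modulo algebraic equivalence. Yin \cite{Yin} developed the corresponding relations over $M_{g,1}$. By part (ii), no polynomial relation among the $p_k$ of weight at most $2g$ holds over all of $M_{g,1}^c$.

The preceding results are derived from the following numerical statement.

\begin{Theorem}\label{num}
Let $g,n\geq1$ and $0\leq d\leq g$. Consider the classes
$$\rho_*\mu\ \in A^d(M_{g,n}^c)$$
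for the monomials $\mu$ of weight $2g$ and length $g-d$. Those not involving $q$ are numerically independent. If $d\geq3$, all are numerically independent.
\end{Theorem}

Some restriction on $d$ is needed when $q$ is present. In genus 1, $q=0$. On $M_{2,1}^c$, the push-forwards of $p_4$, $qp_3$, and $q^2p_2$ lie in the 2-dimensional space $A^1(M_{2,1}^c)$.

\subsection{Method}
As in \cite{kap1}, independence is proven by pairing with classes supported on boundary strata. We record the pairings as differential polynomials, a device familiar from the double ramification hierarchy \cite{Bur}. In Section \ref{glue}, gluing along a rational component is shown to act by multiplication, and inserting a 2-pointed curve of genus $h$ by a differential operator of order at most $2h$. The operators are calculated in Section \ref{bridge}, and Theorem \ref{num} is proven in Section \ref{indep}. Theorems \ref{rel}--\ref{ring} are deduced in Section \ref{final}.

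\subsection{Scope}
The results fall short of the central open problems of the subject. They do not determine the $\kappa$ ring of $M_g^c$, asked for in \cite[Question 2]{kap1}. Nor do they decide whether the Faber-Zagier relations on $M_g$ are complete, see \cite{Pix}. Our test classes do not vanish on the boundary, so they give no lower bound after restriction to nonsingular curves.

\begin{Question}
Which linear combinations of Hurwitz classes vanish on $M_{g,n}$?
\end{Question}

\section{The universal Jacobian}

\subsection{Weights}\label{weights}
Let $\rho:A\to B$ be a principally polarized abelian scheme of relative dimension $g$ over a nonsingular quasi-projective variety. Let $\theta$ be the symmetric theta class, trivial along the zero section. We use two standard results, see \cite{DM} and also \cite{GZ,Hain}.
\begin{enumerate}
\item[(a)] The group $A^*(A)$ is the direct sum, over $0\leq w\leq2g$, of subspaces on which the multiplication maps $[N]^*$ act by $N^w$.
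\item[(b)] For every section $s$,
\begin{equation}\label{fourier}
(-1)^g\rho_*\,e^{\ell(s,\cdot)}=s^*[0]=\frac{(s^*\theta)^g}{g!}\ .
\end{equation}
\end{enumerate}
Both apply over $M_{g,n}^c$. Indeed, a level 3 structure on the Jacobian gives a finite \'etale cover by a nonsingular quasi-projective scheme, and pull-back to the cover is injective.

Since $[N]^*\ell(s,\cdot)=N\ell(s,\cdot)$, the map $[N]^*$ multiplies a monomial of weight $w$ by $N^w$. In particular, $p_1\in A^0$ vanishes. Theorem \ref{ring}(i) follows from (a). Since $\rho_*[N]^*=N^{2g}\rho_*$, we also have
\begin{equation}\label{top}
\rho_*\mu=0\quad\text{unless $\mu$ has weight $2g$.}
\end{equation}

\subsection{Forgetful maps}\label{forget}
The classes $q$ and $\xi_i$ on $J_{g,n}$ pull back to the classes of the same name on $J_{g,n+1}$, since the sections defining them do. The same holds for $p_k$. To see this, observe that the morphism
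$$M_{g,n+2}^c\to M_{g,n+1}^c\times_{M_{g,n}^c}M_{g,n+1}^c$$
is proper and birational, and that $\xi_{n+2}$ is pulled back from the second factor. The claim then follows by flat base change.

By \eqref{deg0} and bilinearity,
$$\ell(s_{\mathbf v},\cdot)=cq+\sum_{i=2}^nb_i\xi_i+\sum_{j=1}^ma_j\xi_{n+j}\ .$$
We apply \eqref{fourier} and forget the last $m$ markings one at a time. For $n\geq1$, the result is
\begin{equation}\label{hur}
\Hur(\mathbf v)=(-1)^g\rho_*\left(e^{cq+\sum_{i=2}^nb_i\xi_i}\ \prod_{j=1}^m\ \sum_{k\geq2}a_j^k\,p_k\right).
\end{equation}

\section{Gluing}\label{glue}

\subsection{Series}
From now on, $c$ and the $b_i$ are variables. Let
$$W(y)=\sum_{k\geq2}W_k\frac{y^k}{k!}$$
be a series with variable coefficients. Consider curves of genus $h$ with a first marking, the {\em root}, and a set $S$ of further markings. For $\gamma\in R^*(M^c_{h,\{1\}\cup S})$, define
$$F_\gamma(y)=e^{2hcy}\,\phi\left(\gamma\cdot\rho_*\exp\Big(cq+\sum_{i\in S}b_i(y+\xi_i)+\sum_{k\geq2}W^{(k)}(y)\,p_k\Big)\right).$$
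If $\xi$ denotes the class attached to the moving point of the universal curve, the last sum is
\begin{equation}\label{taylor}
\sum_{k\geq2}W^{(k)}(y)\,p_k=\epsilon_*W(y+\xi)\ .
\end{equation}

Let $\F_{h,S}$ be the $\Q$-vector space of all the series $F_\gamma$. In the unstable case $h=0$ and $S=\{i\}$, we set
$$\F_{0,\{i\}}=\Q\,e^{b_iy}\ .$$
Attaching this unstable curve at a point means placing the marking $i$ there. The case $h=0$ and $S=\emptyset$ is excluded.

The coefficient of $c^j\prod b_i^{l_i}\prod W_{k_i}$ in $F_\gamma(0)$ is a fixed nonzero multiple of $\phi(\gamma\cdot\rho_*\mu)$ for the corresponding monomial $\mu$. So Theorem \ref{num} asks for sufficiently many polynomials of the form $F_\gamma(0)$.

\subsection{Rules}
For $h\geq1$ and $\alpha\in R^{h-1}(M_{h,2}^c)$, let
$$P_\alpha(z,c)=\phi\left(\alpha\cdot\rho_*\,e^{z\xi_2+cq}\right).$$
By \eqref{top}, $P_\alpha$ is homogeneous of degree $2h$. We write $\partial=d/dy$.

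\begin{Lemma}\label{rules}
The spaces $\F$ have the following properties.
\begin{enumerate}
\item[(i)] $e^{2cy}\,W''(y)\in\F_{1,\emptyset}$.
\item[(ii)] $\F_{h',S'}\cdot\F_{h'',S''}\subset\F_{h'+h'',\,S'\sqcup S''}$.
\item[(iii)] For $\alpha\in R^{h-1}(M_{h,2}^c)$, the operator $e^{2hcy}P_\alpha(\partial,c)$ maps $\F_{h',S}$ to $\F_{h+h',S}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $J_{1,1}$, we have $q=0$ and $\rho_*p_2=-1$. The class $\gamma=1$ therefore gives $-\frac{1}{24}e^{2cy}W''(y)$, which proves (i).

In the other two cases, we take $\gamma$ to be the push-forward of an exterior product under a gluing map. After pull-back by a gluing map, the Jacobian is the product of the Jacobians of the pieces, $\ell$ is the sum of their Poincar\'e classes, and $\lambda_g$ is the product of their top Hodge classes. The push-forward \eqref{taylor} is a sum over the pieces.

For (ii), attach the roots of two curves to a 3-pointed rational curve which carries the new root. The class $\xi$ vanishes on the rational curve. On each of the other two pieces, $\xi$ equals the class $\xi$ of that piece. Moreover, $q=q'+q''$. Hence the exponential factors, and the new series is the product of the two given series.

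For (iii), attach the root of a curve $C'$ of genus $h'$ to the second marking of a 2-pointed curve $B$ of genus $h$. The first marking of $B$ is the new root. Let $\eta$ be the class $\xi_2$ of $B$. On $C'$, we have
$$\xi=\xi'+\eta,\qquad\xi_i=\xi_i'+\eta\quad(i\in S)\ .$$
The dualizing sheaf of the glued curve restricts to $\omega_B(x_2)$ on $B$ and has degree $2h'-1$ on $C'$. Twisting to multidegree 0 moves the latter degree to $x_2$. Hence,
$$q=q_B+q'+2h'\eta\ .$$
The formulas for $\xi_i$ and $q$ also hold when $C'$ is the unstable curve.

Let $F$ be the given series for $C'$. By these formulas and \eqref{taylor}, every occurrence of $y$ in the definition of $F$, including the factor $e^{2h'cy}$, is shifted by the nilpotent class $\eta$. With $\alpha$ placed on $B$, the new series is
$$e^{2hcy}\,\phi\left(\alpha\cdot\rho_*\Big(\exp\big(cq_B+\sum_kW^{(k)}(y)\,p_{k,B}\big)\,F(y+\eta)\Big)\right),$$
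evaluated on $M_{h,2}^c$. A monomial of weight $2h$ and length $m$ pushes forward to codimension $h-m$. Since $\alpha$ has codimension $h-1$ and $\phi$ is supported in codimension $2h-1$, only $m=0$ contributes. Writing $F(y+\eta)=e^{\eta\partial}F(y)$, we obtain (iii).
\end{proof}

\section{Evaluation of the operators}\label{bridge}

\subsection{Compositions}
Let $\V_h$ be the space of forms $P(z,c)$ of degree $2h$ for which $e^{2hcy}P(\partial,c)$ is a linear combination of compositions of the operators of Lemma \ref{rules}(iii). These operators again map $\F_{h',S}$ to $\F_{h+h',S}$. By moving the exponential to the left, we find
\begin{equation}\label{comp}
P\in\V_h,\ \ P'\in\V_{h'}\quad\Longrightarrow\quad P(z+2h'c,c)\,P'(z,c)\in\V_{h+h'}\ .
\end{equation}

\begin{Proposition}\label{ops}
Let $u=z+c$.
\begin{enumerate}
\item[(i)] $\V_1$ contains $z^2$.
\item[(ii)] $\V_2$ contains $u^4$, $\ cu^3+c^3u$, $\ c^2u^2$, and $c^4$.
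\item[(iii)] For $h\geq3$, $\V_h$ contains every form of degree $2h$.
\end{enumerate}
\end{Proposition}

By \eqref{fourier}, we have
$$P_\alpha=\frac{(-1)^h}{h!}\,\phi(\alpha\,\Theta^h)\ ,$$
where $\Theta$ is the pull-back of $\theta$ by the section defined by
$$L=\omega^c\big(zx_2-(z+(2h-2)c)x_1\big)\ .$$
Write $L=\omega_{\log}^c(-w_1x_1-w_2x_2)$. Hain's formula \cite{Hain}, see also \cite{GZ}, states
\begin{equation}\label{hain}
2\Theta=-c^2\kappa_1+w_1^2\psi_1+w_2^2\psi_2-\sum_D w_D^2\,[D]\ .
\end{equation}
The sum is over the boundary divisors of $M_{h,2}^c$, and $w_D$ is the degree of $L$ on one side of the node.

\subsection{Genus 1}
For $h=1$, the section is independent of $c$. Setting $c=0$ in \eqref{hain} gives $2\Theta=z^2(\psi_1+\psi_2)$. Hence, $\phi(\Theta)=z^2/24$, and part (i) follows.

\subsection{Genus 2}
Here $w_1=2c+u$ and $w_2=2c-u$. There are three boundary divisors:
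\begin{enumerate}
\item[$\bullet$] $\delta$, with one marking on each elliptic component, has $w_D^2=u^2$,
\item[$\bullet$] $\delta'$, with both markings on a rational component, has $w_D^2=9c^2$,
\item[$\bullet$] $\delta''$, with an unmarked elliptic component, has $w_D^2=c^2$.
\end{enumerate}
After the substitution $\kappa_1=12\lambda_1+\psi_1+\psi_2-\delta-\delta'-\delta''$, formula \eqref{hain} becomes
$$2\Theta=u^2\,U+4uc\,X+c^2\,V,$$
where
\begin{gather*}
U=\psi_1+\psi_2-\delta,\qquad X=\psi_1-\psi_2,\\
V=3\psi_1+3\psi_2-12\lambda_1+\delta-8\delta'\ .
\end{gather*}

We first take $\alpha=\psi_1$. The numbers $5760\,\phi(\psi_1\,\beta)$ are
$$\begin{array}{c|cccccccccc}
\beta&\psi_1^2&\psi_1\psi_2&\psi_2^2&\lambda_1\psi_1&\lambda_1\psi_2&\lambda_1^2&\delta\psi_1&\delta\psi_2&\delta^2&\delta\lambda_1\\ \hline
&7&21&21&2&6&0&0&10&-10&0
\end{array}$$
The first three come from the $\lambda_g$-formula \cite{FP} and
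$$\int_{\overline{M}_{2,1}}\psi_1^2\lambda_2=\frac{7}{5760}\ .$$
The next two come from $\int_{\overline{M}_2}\lambda_1\lambda_2=\frac{1}{5760}$ \cite{Mum} by the string and dilaton equations. The class $\lambda_1^2\lambda_2$ vanishes on $\overline{M}_2$ for dimension reasons. The last four are integrals on $\overline{M}_{1,2}\times\overline{M}_{1,2}$, where $\psi\lambda_1$ has degree $\frac1{24}$ on each factor. Terms involving $\delta'$ vanish, since $\psi_1\delta'=0$. We obtain
$$\begin{array}{c|cccccc}
\beta&U^2&UX&X^2&UV&XV&V^2\\ \hline
&40&-4&-14&104&-4&104
\end{array}$$
and therefore
\begin{equation}\label{psi}
720\,\phi\big(\psi_1(2\Theta)^2\big)=5u^4-4cu^3-2c^2u^2-4c^3u+13c^4\ .
\end{equation}
Exchanging the markings replaces $u$ by $-u$. So $\V_2$ contains the even and odd parts of \eqref{psi},
$$5u^4-2c^2u^2+13c^4,\qquad cu^3+c^3u\ .$$

Next, take $\alpha=\delta$. The section restricts on the two elliptic components to $\pm(u+c)$ and $\pm(u-c)$ times the difference of the special points. By the genus 1 calculation, $P_\delta$ is a nonzero multiple of $(u^2-c^2)^2$.

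Finally, take $\alpha=\delta'$. On $\delta'\cong M_{2,1}^c$, we have $2\Theta=c^2(8\psi-12\lambda_1)$, so
$$5760\,\phi\big(\delta'(2\Theta)^2\big)=(64\cdot7-192\cdot2)\,c^4=64\,c^4\ .$$
The three forms
$$5u^4-2c^2u^2+13c^4,\qquad(u^2-c^2)^2,\qquad c^4$$
span all quartics even in $u$. Part (ii) is proven.

\subsection{Higher genus}
For $h=3$, set $c=1$ and $v=z+2$. Let $Q(u)$ lie in the span of $1$, $u^2$, $u^3+u$, and $u^4$. By \eqref{comp}, composing the genus 1 and genus 2 operators in the two orders yields
$$(v-2)^2\,Q(v+1),\qquad(v+2)^2\,Q(v-1)\ .$$
The span of these polynomials is stable under $v\mapsto-v$, so it contains their even and odd parts. For $Q=1$, $u^2$, and $u^3+u$, the first polynomial is
\begin{gather*}
v^2-4v+4,\qquad v^4-2v^3-3v^2+4v+4,\\
v^5-v^4-4v^3-2v^2+8v+8\ .
\end{gather*}
The odd parts have degrees $1$, $3$, and $5$. The even parts
$$v^2+4,\qquad v^4-3v^2+4,\qquad-v^4-2v^2+8$$
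are linearly independent. The choice $Q=u^4$ supplies a polynomial of degree 6. Hence, $\V_3$ contains all sextics.

If $\V_h$ contains all forms of degree $2h$, then, by \eqref{comp}, $\V_{h+1}$ contains all multiples of $z^2$ and of $(z+2hc)^2$ of degree $2h+2$. Two coprime binary quadratic forms generate all forms of degree at least 3. Part (iii) follows by induction. \qed

\section{Independence}\label{indep}

\subsection{Symbols}
Fix $r\geq1$ and variables $z_1,\ldots,z_r$. For a nonempty subset $T\subset\{1,\ldots,r\}$, let $z_T=\sum_{i\in T}z_i$. We define spaces $\Sy_{T,d}$ of forms of degree $2d$ in $c$ and $\{z_i\}_{i\in T}$. They are the smallest vector spaces satisfying
\begin{enumerate}
\item[$\bullet$] $1\in\Sy_{\{i\},0}$,
\item[$\bullet$] $\Sy_{T,d}\cdot\Sy_{T',d'}\subset\Sy_{T\sqcup T',\,d+d'}$ for disjoint $T$ and $T'$,
\item[$\bullet$] $P(z_T+2dc,c)\cdot\Sy_{T,d}\subset\Sy_{T,d+h}$ for $P\in\V_h$.
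\end{enumerate}
Let $\Sy_d=\Sy_{\{1,\ldots,r\},d}$.

Suppose $f_i\in\F_{h_i,S_i}$ for disjoint sets $S_1,\ldots,S_r$. Let $\partial_i$ denote differentiation of the $i^{th}$ factor of the product $f_1\cdots f_r$. By Lemma \ref{rules} and the Leibniz rule,
\begin{equation}\label{symb}
e^{2dcy}\,\sigma(\partial_1,\ldots,\partial_r,c)\,(f_1\cdots f_r)\ \in\ \F_{d+\sum h_i,\ \bigsqcup S_i}
\end{equation}
for every $\sigma\in\Sy_d$.

\begin{Proposition}\label{span}
Every form of degree $2d$ in $z_1,\ldots,z_r$ is congruent modulo $c$ to an element of $\Sy_d$. If $d\geq3$, then $\Sy_d$ contains every form of degree $2d$ in $z_1,\ldots,z_r,c$.
\end{Proposition}

\subsection{Proof of Proposition \ref{span}}
The {\em initial form} of a polynomial is the sum of its terms of lowest order in $c$. A {\em block} is an expression $c^jz_T^i$ where $i+j$ is even and positive and
$$(j,i)\neq(1,1),\ (2,0),\ (3,1)\ .$$
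By Proposition \ref{ops}, each such $c^jz^i$ is the initial form of an element of $\V_{(i+j)/2}$. Shifting $z$ by a multiple of $c$ does not change initial forms.

A product of blocks is {\em nested} if any two of its sets $T$ are either disjoint or contained one in the other. By applying the defining rules to the smaller sets first, we see that every nested product of degree $2d$ is the initial form of an element of $\Sy_d$.

Let $z^{\mathbf l}$ be a monomial of even degree. Group the indices with odd exponent into disjoint pairs, and apply
\begin{equation}\label{polar}
2z_iz_k=(z_i+z_k)^2-z_i^2-z_k^2
\end{equation}
once to each pair. Then $z^{\mathbf l}$ becomes a linear combination of nested products of blocks $z_T^2$, where each $T$ is a singleton or one of the pairs. The first claim follows.

Let $d\geq3$. By descending induction on the order in $c$, it suffices to show that every monomial $c^jz^{\mathbf l}$ of degree $2d$ is the initial form of an element of $\Sy_d$. The case $j=0$ has been settled. A block whose set is a singleton can be added to any nested product.

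\begin{enumerate}
\item[(a)] If $j\geq4$ is even, use the block $c^j$. If $j\geq5$ is odd, use a block $c^jz_i$ dividing the monomial. In both cases, the remaining factor has even degree and is treated by \eqref{polar}.

\item[(b)] If $j=2$, then $z^{\mathbf l}$ has positive even degree. Expand it by \eqref{polar}, and replace one block $z_T^2$ in each term by $c^2z_T^2$.

\item[(c)] If $j=1$ or $3$ and some exponent $l_i$ is at least 3, use the block $c^jz_i^3$ and treat the remaining factor by \eqref{polar}.

\item[(d)] If $j=1$ or $3$ and three exponents, say $l_1,l_2,l_3$, are equal to 1, use
$$6c^jz_1z_2z_3=\sum_{\emptyset\neq T\subset\{1,2,3\}}(-1)^{3-|T|}\,c^jz_T^3\ .$$
The remaining factor has even degree and involves only the other variables.
\end{enumerate}

In the cases left, $j=1$ or $3$, exactly one exponent is 1, and all other nonzero exponents are 2. After relabelling, $z^{\mathbf l}$ is one of the monomials
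$$Z_i=\frac{z_1^2\cdots z_t^2}{z_i},\qquad1\leq i\leq t\ .$$
Since $j+2t-1=2d\geq6$, we have $t\geq2$. For $i\neq k$,
$$3c^j(Z_i+Z_k)=c^j\big((z_i+z_k)^3-z_i^3-z_k^3\big)\prod_{e\leq t,\ e\neq i,k}z_e^2$$
is a combination of nested products. If $t\geq3$, the sums $Z_i+Z_k$ have the same span as the $Z_i$, and we are done.

If $t=2$, then $j=3$ and $d=3$. Let $s=z_1+z_2$. We use the two elements
$$z^2\in\V_1,\qquad c^2(z+c)^2\in\V_2\ .$$
Apply one with $T=\{1\}$ and then the other with $T=\{1,2\}$. The two choices give the elements
$$c^2(z_1+c)^2(s+4c)^2,\qquad c^2z_1^2(s+3c)^2$$
of $\Sy_3$. Their difference has initial form
$$2c^3z_1s(s+z_1)=2c^3(2z_1^3+3Z_2+Z_1)\ .$$
Together with $c^3z_1^3$ and $c^3(Z_1+Z_2)$, it yields $c^3Z_1$ and $c^3Z_2$. \qed

\subsection{Proof of Theorem \ref{num}}
If the pull-backs of a set of classes to $M_{g,n+1}^c$ are numerically independent, so are the classes, by the projection formula. By Section \ref{forget}, we may therefore assume $n\geq2$.

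Let $m=g-d$ and $r=m+n-1$. In \eqref{symb}, take
$$f_1=\cdots=f_m=e^{2cy}\,W''(y),\qquad f_{m+i-1}=e^{b_iy}\quad(2\leq i\leq n)\ .$$
The resulting series lie in $\F_{g,\{2,\ldots,n\}}$. To a monomial
$$\mu=q^j\,\xi_2^{l_2}\cdots\xi_n^{l_n}\,p_{k_1}\cdots p_{k_m}$$
of weight $2g$, we associate the form
$$\sigma_\mu=c^j\,\prod_{i=1}^m(z_i-2c)^{k_i-2}\,\prod_{i=2}^nz_{m+i-1}^{l_i}$$
of degree $2g-2m=2d$. For $\sigma=\sigma_\mu$, the value of the expression in \eqref{symb} at $y=0$ is
$$c^j\,b_2^{l_2}\cdots b_n^{l_n}\,W_{k_1}\cdots W_{k_m}\ .$$

If $d\geq3$, then $\sigma_\mu\in\Sy_d$ by Proposition \ref{span}. Hence there is a class $\gamma_\mu\in R^*(M_{g,n}^c)$ for which
$$\phi(\gamma_\mu\cdot\rho_*\mu')\neq0\quad\Longleftrightarrow\quad\mu'=\mu\ .$$
For arbitrary $d$ and $j=0$, the first claim of Proposition \ref{span} gives the same value modulo $c$. We then obtain a class $\gamma_\mu$ with the same property among the monomials not involving $q$. \qed

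\section{Bases and relations}\label{final}

\subsection{Proof of Theorem \ref{ring}}
Part (i) was proven in Section \ref{weights}. Consider a linear relation among the monomials of part (ii) or of part (iii). After decomposing by codimension and by the eigenvalues of $[2]^*$, we may assume all its monomials have the same weight $w\leq2g$ and the same length $m$.

Pull the relation back to $J_{g,n+1}$ and multiply by $\xi_{n+1}^{2g-w}$. The result is a relation, with the same coefficients, among distinct monomials of weight $2g$ and length $m$. After applying $\rho_*$, Theorem \ref{num} with $d=g-m$ shows that all the coefficients vanish. \qed

\subsection{Proof of Theorem \ref{rel}}
Let $n\geq1$. By \eqref{top} and \eqref{hur},
\begin{equation}\label{expand}
\Hur(\mathbf v)=(-1)^g\sum_\mu f_\mu(\mathbf v)\,\rho_*\mu\ ,
\end{equation}
where $\mu$ runs over the monomials of weight $2g$ and length $m$. The coefficient $f_\mu$ is the product of
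$$\frac{c^j}{j!}\,\prod_{i=2}^n\frac{b_i^{l_i}}{l_i!}$$
with the monomial symmetric polynomial in $a_1,\ldots,a_m$ of exponents $k_1,\ldots,k_m$.

Eliminating $b_1$ by \eqref{deg0} preserves admissibility. So the $f_\mu$ form a basis of the restrictions of the admissible polynomials to the hyperplane \eqref{deg0}. Those with $j=0$ form a basis after further restriction to $c=0$. The result now follows from \eqref{expand} and Theorem \ref{num}.

Let $n=0$, so $g\geq2$. Pull-back along $\pi:M_{g,1}^c\to M_g^c$ is injective, since
$$\pi_*(\psi_1\cdot\pi^*\gamma)=(2g-2)\,\gamma\ .$$
A double ramification cycle with an entry $b_1=0$ is pulled back under the map forgetting the first marking. The morphism
$$M_{g,1+m}^c\to M_{g,1}^c\times_{M_g^c}M_{g,m}^c$$
is proper and birational. Therefore,
$$\pi^*\Hur(c,a_1,\ldots,a_m)=\Hur(c,0,a_1,\ldots,a_m)\ .$$
The admissible polynomials for $n=0$ are exactly the restrictions to $b_1=0$ of those for $n=1$. So the unpointed case follows from the 1-pointed case. \qed

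\subsection{Proof of Theorem \ref{betti}}
The integer points are Zariski dense in the linear space defined by \eqref{deg0}, and also in its subspace $c=0$. By Theorem \ref{rel}, the two dimensions are those of the spaces of admissible polynomials restricted to these linear spaces.

For $n=0$ and $m\leq1$, the untwisted space is 0, in agreement with the first formula. In all other cases, \eqref{deg0} is a nonzero linear equation, and no $a_j$ vanishes identically on its solutions. After dividing by $a_1^2\cdots a_m^2$, we must count polynomials of degree $2d$, symmetric in the $a_j$, modulo one invariant linear form. The Hilbert series is
$$\frac{1-t}{(1-t)^{e}}\ \prod_{j=1}^{m}\frac{1}{1-t^j}\ ,$$
where $e=n$ in the untwisted case and $e=n+1$ when $c$ is present. \qed

\end{document}
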